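# Bandwidth Analysis of Time-Varying and Active Multiport Radio-Frequency Systems

Claude

*Autonomous unpublished manuscript*

*Abstract*—The Bode–Fano bounds and their multiport extensions limit the bandwidth of passive time-invariant matching networks. Many switched, modulated and active networks have been proposed to exceed them. We determine the limit that applies to such networks. To each linear network, periodic or not, we attach a pump rate $\Lambda$, which can be read from its modulation waveforms. For passive coupled loads, lumped or distributed, we find the least pump rate with which $M$ sources can deliver a prescribed gain to $M$ given output modes over a prescribed band. The optimum is approached by a time-invariant amplifier followed by a passive time-invariant network. In particular, passive time variation yields no additional bandwidth, and pumping raises the best information rate of white sources by exactly $\Lambda$. For a parallel RC load, the gain over a band of $\Delta f$ hertz obeys the sharp bound $g\le e^{\Lambda/\Delta f}(1-e^{-1/(RC\Delta f)})$. A finite-time bound covers synchronized pulses.

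*Index Terms*—Bandwidth, Bode–Fano bounds, multiport matching, parametric gain, time-varying networks

## I. INTRODUCTION

A passive, linear, time-invariant (LTI) network can deliver power to a reactive load over only a limited band. For one load, the limit is described by Bode [1], Fano [2] and Youla [3], and Helton [4] computes it from frequency-domain data. Nie and Hochwald [5] obtain bounds for $M$ sources and $N$ coupled loads. Active and tunable networks lie outside these bounds, and are explicitly set aside in [5].

Much recent work uses precisely such networks. Switching transfers synchronized pulses beyond the Bode–Fano bound [6], [7]. Periodic modulation widens the band of small antennas [8], [9], and aperiodic modulation matches a prescribed waveform [10]. A survey is given in [11]. These designs leave open what replaces the classical bounds. Can a sufficiently elaborate passive switching scheme widen the band for all signals? How much modulation does a given improvement require, and what is the best way to use it?

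We answer these questions for linear networks of any order and with any time dependence. The relevant resource is a single number, the pump rate. We give an exact formula for the least pump rate that achieves a prescribed gain and bandwidth. It involves only the in-band response of the loads, so no rational model is needed. We also show that no network outperforms the plain cascade of an amplifier and a passive LTI network with the same pump rate.

The closest earlier results are the following. As reported in [10], Sounas [12] shows that periodically modulated networks without parametric gain obey bounds similar to those of Bode and Fano. Loghmannia and Manteghi [13] propose trading gain for bandwidth and then restoring the gain by amplification. Our results show that this architecture is optimal for gain and bandwidth. Gain–bandwidth limits for time-invariant negative-resistance amplifiers are classical [14]. Information rates under passive LTI matching are studied in [15], [16].

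Several of our tools come from control and estimation. Averaging a feedback parameter over time shifts is the method of Shamma and Dahleh [17]. Time-varying versions of Bode's sensitivity integral appear in [18], [19], and our determinant estimate is related to these and to Duncan's formula [20]. The main new steps are a causal factorization of a pumped network into an amplifier and a passive network, and a comparison with LTI networks that is uniform over all networks.

Section II defines the model. Section III states the results and applies them. Section IV contains the derivations, and Section V concludes. Preliminary lemmas are in the Appendix.

## II. PROBLEM DEFINITION AND NOTATIONS

### A. System description

We consider $M$ matched sources that drive $N$ loads through an $(M+N)$-port network. As in [5], $a_1,b_1$ are the waves entering and leaving the network on the source side, and $a_2,b_2$ are the waves entering and leaving the loads. Signals are real, and $|a(t)|^2$ is instantaneous power. We write $^*$ for the adjoint and $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

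The loads are LTI, with $b_2=S_La_2$. Their useful power is carried away by a wave $a_3=Wa_2$, which may be a radiated wave or the wave entering the resistors of a Darlington equivalent. The matrix obtained by stacking $S_L(s)$ on $W(s)$ is *bounded-real*: it is analytic with norm at most one for $\mathrm{Re}\{s\}>0$, and real for real $s$. It need not be rational.

Let $\Omega=[\omega_1,\omega_2]\subset[0,\infty)$ be the band of interest, with width $|\Omega|$, and let $\pm\Omega=\Omega\cup(-\Omega)$. The output is $Ha_3$. Here $H(\omega)$ is a bounded filter with $M$ rows that vanishes outside $\pm\Omega$ and satisfies $H(-\omega)=\overline{H(\omega)}$. Except in Theorem 4, we assume that on $\pm\Omega$:

- $S_L(j\omega)$ and $\Xi(\omega)=H(\omega)W(j\omega)$ are continuous;
- $\|S_L(j\omega)\|<1$;
- $\Xi(\omega)$ has rank $M$, so that $M\le N$.

For $M=N$, the Darlington $W$ with $H=I$ on the band measures all the energy dissipated in the loads within the band. For $M<N$, the rows of $H$ specify $M$ output patterns. They may also include a propagation channel.

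### B. Pump rate

A *network* is a system with input $u=(a_1,b_2)$, output $y=(b_1,a_2)$ and a state $x$ of any finite dimension:

$$\dot x=\mathsf A(t)x+\mathsf B(t)u,\qquad y=\mathsf C(t)x+\mathsf D(t)u. \tag{1}$$

Its stored energy $|x|^2$ satisfies, for all $x$ and $u$,

$$\tfrac{d}{dt}|x|^2\le |u|^2-|y|^2+2x^\top K(t)x,\qquad K(t)\ge0. \tag{2}$$

All coefficients are piecewise continuous and locally bounded. We assume that the connection to the loads is well posed. This means that $I-\mathsf D_{22}S_L$ has a bounded causal inverse on each $L^2[0,T]$, where $\mathsf D_{22}$ is the block of $\mathsf D$ from $b_2$ to $a_2$.

*Definition 1:* The *pump integral* and the *pump rate* are

$$\Lambda_T=\int_0^T\operatorname{tr}K(t)\,dt,\qquad \Lambda=\limsup_{T\to\infty}\frac{\Lambda_T}{T}.$$

The network is *passive* if $K=0$.

Consider a circuit of capacitors, inductors, positive resistors, ideal transformers and gyrators, all of which may vary in time. A capacitor with charge $q$ has state $q/\sqrt{2C}$. Its energy changes at the rate $vi-(\dot C/C)\,q^2/(2C)$, so it contributes the positive part of $-\dot C/(2C)$ to the diagonal of $K$. Inductors behave in the same way, and the other elements contribute nothing. If the $C_k$ and $L_k$ stay between positive constants, then

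$$\Lambda=\frac14\Big\langle\sum_k\Big|\frac{d\log C_k}{dt}\Big|+\sum_k\Big|\frac{d\log L_k}{dt}\Big|\Big\rangle, \tag{3}$$

where $\langle\cdot\rangle$ is the upper time average. Thus a capacitor that swings between $C_{\min}$ and $C_{\max}$ at $f_m$ cycles per second contributes $\frac12f_m\log(C_{\max}/C_{\min})$. A negative conductance $-G$ across a capacitance $C$ contributes $G/C$.

### C. Definition of gain over a band

Let $Z_T$ map $a_1$ to $a_3$ on $[0,T]$, starting from rest. We extend its output by zero and set $G_T=HZ_T$. Let $g_1\ge g_2\ge\cdots$ be the squared singular values of $G_T$. They are the energy gains of orthogonal source signals. The band carries $M|\Omega|T/\pi$ real degrees of freedom in time $T$, which suggests the following definition.

*Definition 2:* A network *has gain $g$ over $\Omega$* if, for each $g'<g$, at least $M|\Omega|T/\pi-o(T)$ of the $g_i$ exceed $g'$ as $T\to\infty$.

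This requirement permits distortion and frequency conversion, and it does not presuppose stability. It follows from the usual requirement that a stable system deliver every in-band signal with transducer gain at least $g$, provided that the loads are lumped or the network is LTI (Lemma 5).

### D. Passive time-invariant networks

For an LTI network, let $G(\omega)$ be the frequency response from $a_1$ to $Ha_3$. Suppose the network is passive and has S-matrix $S$ at its output ports. Then $G=\Xi(I-SS_L)^{-1}S_{21}$ and $S_{21}S_{21}^*\le I-SS^*$. Hence $GG^*\le Y_S$, where

$$Y_S(\omega)=\Xi(I-SS_L)^{-1}(I-SS^*)(I-SS_L)^{-*}\Xi^*. \tag{4}$$

We set $Y_S=0$ outside $\pm\Omega$. These matrices are bounded uniformly over all bounded-real $S$.

Let $\mathcal S$ be the set of rational bounded-real $N\times N$ matrices with $\sup_\omega\|S(j\omega)\|<1$. For $S\in\mathcal S$, $Y_S$ is continuous and positive definite on $\Omega$.

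## III. BROADBAND MATCHING LIMITS

### A. Principal results

We write $\log^+x=\max(\log x,0)$ and apply scalar functions to the eigenvalues of Hermitian matrices.

*Theorem 1:* Every network that has gain $g$ over $\Omega$ has pump rate at least

$$\Lambda_{\min}(g)=\frac1{2\pi}\inf_{S\in\mathcal S}\int_\Omega\operatorname{tr}\log^+\!\big(g\,Y_S(\omega)^{-1}\big)\,d\omega. \tag{5}$$

Conversely, let $\Lambda>\Lambda_{\min}(g)$. Then $G^*G\ge gI$ on $\Omega$ is achieved, with pump rate at most $\Lambda$, by a stable lumped LTI amplifier followed by a passive lumped LTI network.

*Theorem 2:* Suppose that a network with $\Lambda=0$ has gain $g$ over $\Omega$. For every $g'<g$ and every closed band $\Omega'$ in the interior of $\Omega$, some passive lumped LTI network achieves $G^*G\ge g'I$ on $\Omega'$.

Now let the sources emit independent white Gaussian signals, and let $Ha_3$ be observed in white Gaussian noise of the same intensity. The information rate, in nats per second, is

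$$J=\limsup_{T\to\infty}\frac1{2T}\sum_i\log(1+g_i).$$

*Theorem 3:* The supremum of $J$ over all networks with pump rate at most $\Lambda$ equals $J_0+\Lambda$, where

$$J_0=\frac1{2\pi}\sup_{S\in\mathcal S}\int_\Omega\log\det(I+Y_S)\,d\omega$$

is the supremum over passive LTI networks.

The next result holds for any $M$ and $N$. It counts the energy delivered at all frequencies and in all patterns.

*Theorem 4:* Let $S_L(s)$ be rational, with $S_L(\infty)$ orthogonal, and let $W$ come from a Darlington realization of the same degree. Put $\beta=-\sum_ip_{L,i}-\sum_iz_{L,i}$, where the sums run over the poles and zeros of $S_L$. For every network, every $T$ and every $k$, the $k$ largest squared singular values $\gamma_i$ of $Z_T$ satisfy

$$(\gamma_1\cdots\gamma_k)^{1/k}\le e^{2\Lambda_T/k}\big(1-e^{-\beta T/k}\big). \tag{6}$$

### B. Explicit bounds

For rational loads that reflect perfectly at some complex frequency, [5] shows that every passive lumped LTI network satisfies

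$$\int_0^\infty f(\omega)\log\frac1{r(\omega)}\,d\omega\le B. \tag{7}$$

Here $1-r^2(\omega)$ is the fraction of the power of $M$ uncorrelated sources that the loads dissipate. The weight $f\ge0$ and the constant $B$ are given in Table I of [5]. If $S_L(\infty)$ is orthogonal, then $f=1$ and $B=\pi\beta/(2M)$.

Suppose that (7) holds, that $\|H\|\le1$, and that a network has gain $g$ over $\Omega$.

**Bound 1:** If $\Lambda=0$, then

$$\log\frac1{\sqrt{1-g}}\int_\Omega f(\omega)\,d\omega\le B. \tag{8}$$

**Bound 2:** For any $\Lambda$, with $f_{\min}=\min_\Omega f>0$,

$$g\le \exp\Big(\frac{2\pi\Lambda}{M|\Omega|}\Big)\Big[1-\exp\Big(-\frac{2B}{f_{\min}|\Omega|}\Big)\Big]. \tag{9}$$

Bound 1 says that the bandwidth constraints of [5] hold unchanged for passive time-varying networks.

### C. The parallel RC load

For one parallel RC load, $f=1$, $B=\pi/(RC)$ and $\beta=2/(RC)$. With $\Delta f=|\Omega|/2\pi$, Bound 2 becomes

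$$g\le e^{\Lambda/\Delta f}\big(1-e^{-1/(RC\Delta f)}\big). \tag{10}$$

Passive LTI networks approach the second factor uniformly over the band [2]. Theorem 1 therefore shows that (10) is sharp for every $\Lambda$ and $\Delta f$.

For example, $g=0.96$ allows a passive bandwidth of $0.311/(RC)$. Ten times this bandwidth requires $\Lambda\ge1.24\,\Delta f$. A single varactor with a two-to-one swing must then be modulated at $f_m\ge3.6\,\Delta f$, however many passive components are added.

Inequality (6) is also sharp for this load when $\Lambda_T=0$, for every $k$ and $T$. Couple the source through a time-varying transformer, so that the normalized capacitor state obeys

$$\dot\xi=-\Big(\frac1{RC}+\kappa(t)\Big)\xi+\sqrt{2\kappa(t)}\,a_1.$$

Let $\kappa=\kappa_0$ for a time $\kappa_0^{-1/2}$ after each instant $iT/k$, and let $\kappa=0$ otherwise. As $\kappa_0\to\infty$, a pulse proportional to $e^{\kappa_0t}$ on one of these short intervals is stored completely. It delivers the fraction $1-e^{-\beta T/k}$ of its energy before the next interval returns the remainder to the source. In the limit the $k$ outputs are disjoint in time, which gives equality in (6).

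This reconciles pulse schemes such as [6], [7] with the classical bound. A single synchronized pulse can be delivered almost perfectly. However, (6) allows a passive network at most $\beta T/\log\frac1{1-g}$ dimensions with gain $g$ in time $T$.

### D. Scope of the model

Ideal switches, abrupt changes of element values, and loops of capacitors may violate the regularity assumptions on (1). Theorem 4 and the underlying Theorem 5 below concern a fixed interval, and their constants do not depend on the network. Singular values are lower semicontinuous under strong operator limits. All our converse results therefore extend to systems whose $Z_T$ is a strong limit of those of regular networks, with the limiting pump integral.

Linearity is assumed throughout. The modulation may not depend on the signal being sent, and outputs caused by independent sources inside the network are not counted.

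## IV. DERIVATIONS

Call $\varphi:[0,\infty)\to[0,\infty)$ *admissible* if it is concave, nondecreasing and Lipschitz, with $\varphi(0)=0$ and

$$\varphi(y)-\varphi(x)\le\log(y/x)\qquad(y\ge x>0).$$

The converse parts of Theorems 1–3 follow from one inequality.

*Theorem 5:* For every admissible $\varphi$ and every network,

$$\sum_i\varphi(g_i)\le\frac T\pi\sup_{S\in\mathcal S}\int_\Omega\operatorname{tr}\varphi(Y_S)\,d\omega+2\Lambda_T+o(T). \tag{11}$$

The term $o(T)$ depends only on the loads, $H$ and $\varphi$.

Section IV-A reduces (11) to passive networks, and Section IV-B proves it for them.

### A. Extraction of an amplifier

*Lemma 1:* For every network there is a passive network, with additional source ports, whose map $Z_p$ from sources to $a_3$ on $[0,T]$ has the following property. Let $F$ be bounded with $FZ_p$ compact, and let $g_i$ and $\mu_i$ be the squared singular values of $FZ_T$ and $FZ_p$. Then, for all $k$ and all admissible $\varphi$,

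$$\prod_{i\le k}g_i\le e^{2\Lambda_T}\prod_{i\le k}\mu_i,\qquad \sum_i\varphi(g_i)\le\sum_i\varphi(\mu_i)+2\Lambda_T. \tag{12}$$

*Proof:* Put $c(t)=\sqrt{2K(t)}$. We turn each gain into an equal loss and add an input $v$ and an output $v'$:

$$\dot x=(\mathsf A-c^2)x+\mathsf Bu+cv,\qquad y=\mathsf Cx+\mathsf Du,\qquad v'=v-cx. \tag{13}$$

By (2),

$$\tfrac d{dt}|x|^2\le|u|^2-|y|^2-|cx|^2+2v^\top cx=|u|^2+|v|^2-|y|^2-|v'|^2,$$

so (13) is passive. With the loads connected, $(a_1,v)\mapsto(a_3,v')$ is therefore a contraction on $[0,T]$. Write

$$a_3=Z_p(a_1,v),\qquad v'=Xa_1+(I-\mathcal V)v.$$

To identify $\mathcal V$, set $a_1=0$ and eliminate the port waves. This gives $\dot x=\mathcal Ax+cv$, where $\mathcal A$ is bounded and causal on $L^2[0,T]$. Let $\Phi(\cdot,s)$ vanish before $s$ and solve

$$\Phi(t,s)=I+\int_s^t\big(\mathcal A\Phi(\cdot,s)\big)(\tau)\,d\tau.$$

Gronwall's inequality shows that $\Phi$ is bounded. Causality and the Cauchy–Schwarz inequality then give $\|\Phi(t,s)-I\|=O(t-s)$. By superposition, $\mathcal V$ has kernel $c(t)\Phi(t,s)c(s)$. Lemma 4 yields

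$$\det[(I-\mathcal V)^*(I-\mathcal V)]=e^{-2\Lambda_T}.$$

The original network is recovered from (13) by imposing $v=cx$, that is, $v'=0$. Hence $v=Va_1$ with $V=-(I-\mathcal V)^{-1}X$, and

$$Z_T=Z_p\Gamma,\qquad \Gamma=\begin{bmatrix}I\\V\end{bmatrix}.$$

Since $XX^*+(I-\mathcal V)(I-\mathcal V)^*\le I$, we have $I+VV^*\le(I-\mathcal V)^{-1}(I-\mathcal V)^{-*}$. Consequently $\det\Gamma^*\Gamma\le e^{2\Lambda_T}$.

Let $E$ be $\Gamma\Gamma^*$ plus the projection onto the orthogonal complement of the range of $\Gamma$. Then $E\ge\Gamma\Gamma^*$, $E\ge I$ and $\det E=\det\Gamma^*\Gamma$. The squared singular values $\lambda_i$ of $FZ_pE^{1/2}$ satisfy $\lambda_i\ge g_i$ and $\lambda_i\ge\mu_i$, and they vanish when $\mu_i$ does. Horn's inequality for products of singular values [21] gives

$$\prod_{i\le k}\lambda_i\le\det E\prod_{i\le k}\mu_i.$$

This proves the first part of (12). The second part follows by summing $\varphi(\lambda_i)-\varphi(\mu_i)\le\log(\lambda_i/\mu_i)$ over the nonzero $\mu_i$. ∎

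### B. Proof of Theorem 5

By Lemma 1 with $F=H$, it suffices to bound $\sum\varphi(\mu_i)$ for a passive network with an arbitrary source vector $w$.

Multiplying the output $a_2$ by $\rho<1$ preserves passivity. By well-posedness, $Z_p$ is norm-continuous in $\rho$ at $\rho=1$. Since $H$ is Hilbert–Schmidt on $L^2[0,T]$, the sum $\sum\varphi(\mu_i)$ is continuous too. We may thus assume $\rho<1$, provided that our estimate does not depend on $\rho$.

*1) Averaging over time shifts:* Repeat the operation of the network on every interval $[mT,(m+1)T]$, each time starting from the zero state. This gives causal operators on $L^2(\mathbb R)$ that commute with the shift by $T$ and satisfy

$$a_2=\mathsf S_{21}w+\mathsf S_{22}b_2,\qquad \mathsf S_{21}\mathsf S_{21}^*+\mathsf S_{22}\mathsf S_{22}^*\le I,\qquad\|\mathsf S_{22}\|\le\rho.$$

The closed-loop map $Z=W(I-\mathsf S_{22}S_L)^{-1}\mathsf S_{21}$ is a contraction. If $P$ is multiplication by $1_{[0,T]}$, causality gives $PZP=Z_p$.

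For a contraction $L$, define

$$\Psi(Q,L)=(I+QL)(I+QL)^*-QQ^*=I+QL+L^*Q^*-Q(I-LL^*)Q^*. \tag{14}$$

The second form shows that $\Psi$ is concave in $Q$ in the operator order. Also,

$$Q=(I-SL)^{-1}S\quad\Longrightarrow\quad\Psi(Q,L)=(I-SL)^{-1}(I-SS^*)(I-SL)^{-*}. \tag{15}$$

With $\mathsf Q=(I-\mathsf S_{22}S_L)^{-1}\mathsf S_{22}$, we obtain $\Psi(\mathsf Q,S_L)\ge0$ and $ZZ^*\le W\Psi(\mathsf Q,S_L)W^*$.

Let a bar denote the average of an operator over all its time shifts in one period. The operator $\overline{\mathsf Q}$ is bounded, causal, real and time-invariant, so it has a bounded analytic transfer matrix. Because $S_L$ commutes with shifts, concavity gives

$$\Psi(\overline{\mathsf Q},S_L)\ge\overline{\Psi(\mathsf Q,S_L)}\ge0.$$

Lemma 6 now provides a bounded-real $S$ such that

$$\overline{HZZ^*H^*}\le Y_S. \tag{16}$$

*2) From singular values to spectra:* We have $Z_pZ_p^*\le PZZ^*P$. Hence

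$$\sum_i\varphi(\mu_i)\le\operatorname{tr}\varphi(X),\qquad X=HPZZ^*PH^*.$$

Fix $\sigma>0$, and define the unit vectors

$$e_{t,\omega}(\tau)=\sqrt{2\sigma}\,e^{-\sigma(\tau-t)}e^{j\omega\tau}1_{\{\tau\ge t\}}.$$

They resolve the identity with respect to the measure $dt\,d\omega/2\pi$. Let $X[t,\omega]$ be the $M\times M$ matrix with quadratic form $v\mapsto\langle X(e_{t,\omega}v),e_{t,\omega}v\rangle$. Jensen's inequality, applied in an eigenbasis of this matrix, gives the Berezin–Lieb inequality

$$\operatorname{tr}\varphi(X)\le\iint\operatorname{tr}\varphi\big(X[t,\omega]\big)\frac{dt\,d\omega}{2\pi}. \tag{17}$$

We claim that $X[t,\omega]$ can be replaced in (17) by $1_{[0,T]}(t)\,(HZZ^*H^*)[t,\omega]$ at a cost of $o(T)$. The two matrices are the quadratic forms of the contraction $ZZ^*$ evaluated on

$$q=PH^*(e_{t,\omega}v)\qquad\text{and}\qquad q'=1_{[0,T]}(t)\,H^*(e_{t,\omega}v).$$

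Let $h$ be the impulse response of $H^*$. By Parseval's identity in $\omega$,

$$\int\big|H^*(e_{t,\omega}v)(\tau)\big|^2\frac{d\omega}{2\pi}=\ell(\tau-t),\qquad \ell=|hv|^2*|e_{0,0}|^2\in L^1.$$

Thus $\|q\|^2$ and $\|q'\|^2$ have integrals $O(T)$ over $(t,\omega)$, whereas

$$\iint\|q-q'\|^2\,\frac{dt\,d\omega}{2\pi}=2\int\min(|\tau|,T)\,\ell(\tau)\,d\tau=o(T).$$

The claim follows from the Cauchy–Schwarz inequality and the Lipschitz property of $\operatorname{tr}\varphi$. The error depends only on $H$, $\varphi$ and $\sigma$.

The energy spectrum of $e_{t,\omega}$ is the Poisson kernel $p_\sigma(\nu)=\sigma/[\pi(\sigma^2+\nu^2)]$, centered at $\omega$. By (16), the average of $(HZZ^*H^*)[t,\omega]$ over $t\in[0,T]$ is at most $(p_\sigma*Y_S)(\omega)$. Since $\operatorname{tr}\varphi$ is concave and increasing on positive semidefinite matrices,

$$\sum_i\varphi(\mu_i)\le\frac T\pi\int_0^\infty\operatorname{tr}\varphi(p_\sigma*Y_S)\,d\omega+o(T). \tag{18}$$

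*3) Removing the smoothing:* Given $\eta>0$, choose $\sigma$ small as in Lemma 7(b). On $\Omega_\eta=[\omega_1+\eta,\omega_2-\eta]$, the integrand in (18) is at most $\operatorname{tr}\varphi(Y_{S^\sigma})+O(\eta)$. Elsewhere it is bounded by a constant times $p_\sigma*1_{\pm\Omega}$, and so contributes $O(\eta)$ when $\sigma$ is small. Both estimates are uniform in $S$.

The Fejér means of $S^\sigma$ in the variable $\zeta=(1-s)/(1+s)$ belong to $\mathcal S$ and converge to $S^\sigma$ almost everywhere on the imaginary axis. By bounded convergence, $\int_\Omega\operatorname{tr}\varphi(Y_{S^\sigma})\,d\omega$ is at most the supremum in (11). Since $\eta$ is arbitrary, (11) follows. ∎

### C. Synthesis

*Lemma 2:* Let $V(s)$ be a stable, strictly proper, real-rational $M\times M$ matrix. There is a stable LTI amplifier $\Gamma(s)$ with $\Gamma^*\Gamma=I+V^*V$ on the imaginary axis and with pump rate

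$$\frac1{2\pi}\int_0^\infty\log\det(I+V^*V)\,d\omega.$$

*Proof:* Take a minimal realization $V=\mathsf C(sI-\mathsf A)^{-1}\mathsf B$. The Kalman filter equation

$$\mathsf A\Sigma+\Sigma\mathsf A^\top+\mathsf B\mathsf B^\top=\Sigma\mathsf C^\top\mathsf C\Sigma$$

has a solution $\Sigma>0$ for which $\mathsf A-\Sigma\mathsf C^\top\mathsf C$ is stable [22]. Choose coordinates in which $\Sigma=I$. The system

$$\dot x=\mathsf Ax+\mathsf Bu,\qquad y=u-\mathsf B^\top x$$

then satisfies (2) with equality, where $2K=\mathsf C^\top\mathsf C$. Integration over time gives $\|y\|^2=\|u\|^2+\|Vu\|^2$, which is the required identity for $\Gamma$.

The matrix $U(s)=I+\mathsf C(sI-\mathsf A)^{-1}\mathsf C^\top$ satisfies $UU^*=I+VV^*$ on the axis. Its determinant is $\det(sI-\mathsf A+2K)/\det(sI-\mathsf A)$, a ratio of stable monic polynomials of equal degree. The integral of $\log|\det U|$ over $[0,\infty)$ is $\pi/2$ times the sum of the poles minus the sum of the zeros. This equals $\pi\operatorname{tr}K$, which proves the formula. ∎

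*Lemma 3:* Let $S\in\mathcal S$ and $\eta>0$. Let $V_0(\omega)$ be a continuous, compactly supported $M\times M$ matrix with $V_0(-\omega)=\overline{V_0(\omega)}$, and put $\Gamma_0=(I+V_0^*V_0)^{1/2}$. There is a cascade of a stable lumped LTI amplifier and a passive lumped LTI network such that

$$\|G^*G-\Gamma_0Y_S\Gamma_0\|\le\eta\ \text{ on }\Omega,\qquad\Lambda\le\frac1{2\pi}\int_0^\infty\log\det\Gamma_0^2\,d\omega+\eta.$$

If $V_0=0$, no amplifier is needed.

*Proof:* By Fejér's theorem, a continuous conjugate-symmetric function on the extended axis is a uniform limit of functions $\zeta^{-k}\Pi_0(\zeta)$, where $\Pi_0$ is a real matrix polynomial. Up to the all-pass factor $\zeta^k$, it can therefore be approximated by a stable real-rational matrix.

Apply this to $(1+j\omega)V_0$ and divide the approximant by $1+s$. We obtain a strictly proper $V$ that is close to $\zeta^kV_0$ both uniformly and in $L^2$. Lemma 2 supplies an amplifier with the required pump rate. Its polar decomposition $\Gamma=U|\Gamma|$ is continuous, and $|\Gamma|$ is close to $\Gamma_0$.

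Put $F=\Xi(I-SS_L)^{-1}$ and $\Delta=I-SS^*$, so that $Y_S=F\Delta F^*$. On $\pm\Omega$,

$$\Theta=\Delta^{1/2}F^*Y_S^{-1/2}U^*$$

is an $N\times M$ isometry. Extend it to a continuous, conjugate-symmetric, compactly supported contraction. For small $\epsilon$, let $S_{21}$ be a stable real-rational approximation of $(1-\epsilon)\Delta^{1/2}\Theta$, up to an all-pass factor.

Since $\Delta$ is uniformly positive definite, a close enough approximation has $S_{21}S_{21}^*\le\Delta$. The S-matrix

$$\begin{bmatrix}0&0\\S_{21}&S\end{bmatrix}$$

is then bounded-real, and the bounded-real lemma [23] realizes it with $K=0$. Up to an all-pass factor, $G=FS_{21}\Gamma$ is close to $Y_S^{1/2}|\Gamma|$ on $\Omega$. ∎

### D. Proof of Theorems 1–3 and the bounds

*Proof of Theorem 1:* Suppose that a network has gain $g$. Given $\delta>0$, take $\rho$ and $\epsilon$ from Lemma 7(a). The function

$$\varphi(x)=\log\big(1+\min(x,g)/\epsilon\big)$$

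is admissible. Definition 2 and (11) give

$$\sup_{S\in\mathcal S}\int_\Omega\operatorname{tr}\varphi(Y_S)\,d\omega\ge M|\Omega|\varphi(g)-2\pi\Lambda.$$

Since $\varphi(g)-\varphi(x)\ge\log^+\frac g{x+\epsilon}$,

$$\inf_{S\in\mathcal S}\int_\Omega\operatorname{tr}\log^+\big(g(Y_S+\epsilon I)^{-1}\big)\,d\omega\le2\pi\Lambda.$$

Replacing $S$ by $\rho S$ and using Lemma 7(a), we find

$$2\pi\Lambda_{\min}(g)\le2\pi\Lambda+M|\Omega|\log\frac1{1-\delta}.$$

Now let $\delta\to0$.

Conversely, let $\Lambda>\Lambda_{\min}(g)$. Choose $S\in\mathcal S$ and $\tilde g>g$ with

$$\int_\Omega\operatorname{tr}\log^+(\tilde gY_S^{-1})\,d\omega<2\pi\Lambda.$$

On $\pm\Omega$, let $V_0$ be the square root of the positive part of $\tilde gY_S^{-1}-I$. Taper it to zero outside the band so quickly that $\int_0^\infty\log\det\Gamma_0^2\,d\omega<2\pi\Lambda$. Then $\Gamma_0Y_S\Gamma_0\ge\tilde gI$ on $\Omega$, and Lemma 3 provides the network. ∎

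*Proof of Theorem 2:* Choose $\eta<(g-g')/4$ with $\Omega'\subset\Omega_\eta$. Choose $\sigma$ so small that Lemma 7(b) applies and $p_\sigma*(g1_{\pm\Omega})\ge g-\eta$ on $\Omega'$.

Theorem 1 gives $\Lambda_{\min}(g)=0$. Since $g-x\le g\log^+(g/x)$, there is an $S\in\mathcal S$ for which the norm of the positive part of $gI-Y_S$ has integral at most $\pi\sigma\eta$ over $\pm\Omega$. As $p_\sigma\le1/(\pi\sigma)$, we get $p_\sigma*Y_S\ge(g-2\eta)I$ on $\Omega'$. Therefore $S^\sigma\in\mathcal S$ satisfies $Y_{S^\sigma}\ge(g-3\eta)I$ on $\Omega'$. Apply Lemma 3 with $V_0=0$. ∎

*Proof of Theorem 3:* The inequality $J\le J_0+\Lambda$ is (11) with $\varphi(x)=\log(1+x)$.

For a stable LTI network, (19) in the Appendix shows that $G_T$ differs from $GP$ by $o(\sqrt T)$ in Hilbert–Schmidt norm. Szegő's theorem [24, Ch. 8] then gives

$$J=\frac1{2\pi}\int_\Omega\log\det(I+G^*G)\,d\omega.$$

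Lemma 3 with $V_0=0$ shows that passive networks approach $J_0$.

For $\Lambda>0$, fix a nearly optimal $S$ and take $V_0=v(\omega)I$. Here $v$ is even and is supported, for $\omega\ge0$, in a subinterval of $\Omega$ of length $d$, with

$$\frac M{2\pi}\int_\Omega\log(1+v^2)\,d\omega=\Lambda-\eta.$$

On that subinterval,

$$\log\det\big(I+(1+v^2)Y_S\big)\ge M\log(1+v^2)+\log\det Y_S.$$

The rate therefore increases by at least $\Lambda-\eta-O(d)$, up to the arbitrarily small error in Lemma 3. Let $d$ and $\eta$ tend to zero. ∎

*Proof of the bounds:* For a passive LTI network, $\|H\|\le1$ implies $1-r^2\ge\frac1M\operatorname{tr}G^*G$. Bound 1 follows from Theorem 2 and (7) as $g'\to g$ and $\Omega'\to\Omega$.

For Bound 2, take $S\in\mathcal S$ and put $x=(\det Y_S)^{1/M}\le\frac1M\operatorname{tr}Y_S$. Lemma 3 with $V_0=0$, together with (7) and Fatou's lemma, gives

$$f_{\min}\int_\Omega\log\frac1{1-x}\,d\omega\le2B.$$

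The function $-\log(1-e^y)$ is convex. Hence the geometric mean $\bar x$ of $x$ over $\Omega$ is at most the bracketed factor in (9). The integral in (5) is at least $M|\Omega|\log(g/\bar x)$, and Theorem 1 gives (9). ∎

### E. Proof of Theorem 4

The Darlington realization has state equations

$$\dot\xi=\mathsf A_L\xi+\mathsf B_La_2,\qquad b_2=\mathsf C_L\xi+\mathsf D_La_2,$$

and satisfies $\frac d{dt}|\xi|^2=|a_2|^2-|b_2|^2-|a_3|^2$. Because $\mathsf D_L$ is orthogonal, this identity forces

$$a_3=\mathsf E\xi,\qquad \mathsf B_L=-\mathsf C_L^\top\mathsf D_L,\qquad \mathsf A_L+\mathsf A_L^\top+\mathsf C_L^\top\mathsf C_L+\mathsf E^\top\mathsf E=0$$

for some matrix $\mathsf E$. The poles of $S_L$ are the eigenvalues of $\mathsf A_L$. Its zeros are the eigenvalues of $\mathsf A_L-\mathsf B_L\mathsf D_L^{-1}\mathsf C_L=\mathsf A_L+\mathsf C_L^\top\mathsf C_L$. Taking traces gives $\operatorname{tr}\mathsf E\mathsf E^\top=\beta$.

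Connect these loads to the passive network of Lemma 1, with source vector $w$. Add a forcing term $\mathsf E^\top v$ to $\dot\xi$. The total stored energy then increases at a rate of at most

$$|w|^2-|a_3|^2+2v^\top a_3=|w|^2+|v|^2-|v-a_3|^2.$$

Thus $(w,v)\mapsto v-a_3=-Z_pw+(I-\mathcal V)v$ is a contraction. The kernel of $\mathcal V$ is $\mathsf E\Phi(t,s)\mathsf E^\top$, where $\Phi$ is the load block of the closed-loop transition matrix. By Lemma 4,

$$\prod_i(1-\mu_i)=\det(I-Z_pZ_p^*)\ge\det[(I-\mathcal V)(I-\mathcal V)^*]=e^{-\beta T}.$$

The arithmetic–geometric mean inequality gives

$$\prod_{i\le k}\mu_i^{1/k}\le1-\prod_{i\le k}(1-\mu_i)^{1/k}\le1-e^{-\beta T/k}.$$

Now apply (12) with $F=I$. ∎

## V. CONCLUSIONS AND FUTURE WORK

We have found the exact gain–bandwidth limit of linear matching networks that may be time-varying and active. For a given pump rate, time variation achieves nothing that an amplifier and a passive LTI network cannot. Without pumping, the classical limits remain in force. With pumping, (5) gives the exact cost of exceeding them.

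Two questions remain. When $M<N$, our exact results assume output patterns that are fixed in time. If the patterns may hop, Theorem 4 still applies to loads that reflect at infinite frequency, but we have not determined the exact limit for general loads. We have also compared networks only by gain and information rate. Modulated networks may have advantages in component count, power efficiency or internal noise.

## APPENDIX

### A. Preliminary lemmas on operators

*Lemma 4:* Let $\mathcal V$ act on $L^2[0,T]$ with kernel $c(t)\Phi(t,s)c(s)^\top$ for $s<t$, and zero for $s>t$. Assume that $c$ is bounded and piecewise continuous, that $\Phi$ is bounded, and that $\Phi(t,s)\to I$ uniformly as $t-s\to0$. If $\|I-\mathcal V\|\le1$, then

$$\det[(I-\mathcal V)(I-\mathcal V)^*]=\det[(I-\mathcal V)^*(I-\mathcal V)]=\exp\Big(-\int_0^T\operatorname{tr}cc^\top dt\Big).$$

*Proof:* The norm condition gives $\mathcal V+\mathcal V^*\ge\mathcal V\mathcal V^*\ge0$. The trace of a positive operator is the limit of the traces of its compressions to step functions on successive dyadic partitions. By the assumptions on the kernel, this limit is $\int_0^T\operatorname{tr}cc^\top dt$.

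The Volterra operator $\mathcal V$ is Hilbert–Schmidt and has no nonzero eigenvalues. Its regularized determinant is therefore $\det_2(I-\mathcal V)=1$, and the same holds for $\mathcal V^*$. We use the identities [21, Ch. 9]

$$\det{}_2[(I+X)(I+Y)]=\det{}_2(I+X)\det{}_2(I+Y)\,e^{-\operatorname{tr}XY}$$

for Hilbert–Schmidt $X,Y$, and $\det(I+X)=\det_2(I+X)e^{\operatorname{tr}X}$ for trace-class $X$. They show that both determinants equal $e^{-\operatorname{tr}(\mathcal V+\mathcal V^*)}$. ∎

*Lemma 5:* Suppose that the closed-loop map $Z:a_1\mapsto a_3$ is bounded on $L^2(\mathbb R)$, and that $\|HZa_1\|^2\ge g\|a_1\|^2$ for all $a_1$ with spectrum in $\pm\Omega$. If the network is LTI, or if $S_L$ and $W$ are rational, then the network has gain $g$ over $\Omega$.

*Proof:* Let $P$ be multiplication by $1_{[0,T]}$. A filter $F$ with square-integrable impulse response $h$ satisfies

$$\|FP-PF\|_2^2=2\int\min(|t|,T)\,\|h(t)\|_2^2\,dt=o(T). \tag{19}$$

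Let $\Pi$ be the projection onto $\pm\Omega$. Then $\operatorname{tr}P\Pi P=M|\Omega|T/\pi$, and (19) gives $\operatorname{tr}[P\Pi P-(P\Pi P)^2]=o(T)$. For each $\eta>0$, at least $M|\Omega|T/\pi-o(T)$ eigenvalues of $P\Pi P$ therefore exceed $1-\eta$. As many squared singular values of $HZ\Pi P$ exceed $g(1-\eta)$.

Since $G_T=HPZP$,

$$HZ\Pi P-G_T\Pi P=HZ(I-P)\Pi P+H(I-P)ZP\Pi P.$$

The first term has Hilbert–Schmidt norm $o(\sqrt T)$ by (19). The same holds for the second. In the LTI case this follows from (19) applied to $Z\Pi$ and $\Pi$. In the rational case, $(I-P)ZP$ has rank at most the total number of states.

Such a perturbation moves only $o(T)$ singular values by more than $\eta$. Finally, the singular values of $G_T$ dominate those of $G_T\Pi P$. ∎

### B. Preliminary lemmas on S-matrices

*Lemma 6:* Let $Q(s)$ be bounded and analytic for $\mathrm{Re}\{s\}>0$ and real for real $s$. If $\Psi(Q,S_L)\ge0$ almost everywhere on the axis, then $Q=(I-SS_L)^{-1}S$ for a bounded-real $S$.

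*Proof:* Put $R_t=I+tQS_L$ for $0\le t\le1$. Concavity and $\Psi(0,S_L)=I$ give $\Psi(tQ,S_L)\ge0$. Hence $|tQ^*v|\le|R_t^*v|$ on the axis, and

$$|v|=|R_t^*v-tS_L^*Q^*v|\le2|R_t^*v|.$$

Whenever $R_t$ has a bounded analytic inverse, that inverse therefore has norm at most two. Starting from $R_0=I$, Neumann series extend this invertibility in steps of fixed length up to $t=1$.

Set $S=R_1^{-1}Q$. The inequality $R_1R_1^*\ge QQ^*$ shows that $S$ is bounded-real, and $I-SS_L=R_1^{-1}$. ∎

*Lemma 7:* The following statements hold with constants independent of the bounded-real matrix $S$.

(a) For each $\delta>0$ there are $\rho<1$ and $\epsilon>0$ such that $Y_{\rho S}\ge(1-\delta)(Y_S+\epsilon I)$ on $\pm\Omega$.

(b) For each $\eta>0$ there is a $\rho<1$ such that, for all sufficiently small $\sigma>0$, the matrix $S^\sigma(s)=\rho S(s+\sigma)$ satisfies

$$Y_{S^\sigma}\ge p_\sigma*Y_S-\eta I\qquad\text{on }\Omega_\eta=[\omega_1+\eta,\omega_2-\eta].$$

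*Proof:* (a) Put $F_\rho=\Xi(I-\rho SS_L)^{-1}$. On the band, $\|F_\rho-F_1\|=O(1-\rho)$, and $|F_1^*v|\ge\kappa|v|$ for a constant $\kappa>0$. With $\Delta_\rho=I-\rho^2SS^*$,

$$|\Delta_\rho^{1/2}F_1^*v|^2\ge\rho^2v^*Y_Sv+\kappa^2(1-\rho^2)|v|^2.$$

Replacing $F_1$ by $F_\rho$ changes $|\Delta_\rho^{1/2}F_1^*v|$ by $O(1-\rho)|v|$. This is only a fraction $O(\sqrt{1-\rho})$ of its value. Taking $\rho$ near one and $\epsilon=\kappa^2(1-\rho^2)$ proves (a).

(b) By (a), choose $\rho$ with $Y_{\rho S}\ge Y_S-\frac\eta2I$. The matrix $Q=(I-\rho SS_L)^{-1}\rho S$ is analytic and bounded by $1/(1-\rho)$, so $Q(\sigma+j\omega)$ is the Poisson average of its boundary values. Concavity gives

$$\Psi\big(Q(\sigma+j\omega),S_L(j\omega)\big)\ge\int p_\sigma(\omega-\nu)\,\Psi\big(Q(j\nu),S_L(j\omega)\big)\,d\nu.$$

Multiply on the left by $\Xi(\omega)$ and on the right by $\Xi(\omega)^*$, and let $\sigma\to0$.

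On the right, the Poisson kernel concentrates at $\nu=\omega$, where $S_L$ and $\Xi$ are continuous. By (15), this side is $(p_\sigma*Y_{\rho S})(\omega)+o(1)$. On the left, $S_L(\sigma+j\omega)\to S_L(j\omega)$, so (15) shows that this side is $Y_{S^\sigma}(\omega)+o(1)$. Both errors are uniform in $S$ and in $\omega\in\Omega_\eta$, which proves (b). ∎

## REFERENCES

[1] H. W. Bode, *Network Analysis and Feedback Amplifier Design*. Van Nostrand, 1945.

[2] R. M. Fano, "Theoretical limitations on the broadband matching of arbitrary impedances," *J. Franklin Inst.*, vol. 249, 1950.

[3] D. C. Youla, "A new theory of broad-band matching," *IEEE Trans. Circuit Theory*, vol. 11, 1964.

[4] J. W. Helton, "Non-Euclidean functional analysis and electronics," *Bull. Amer. Math. Soc.*, vol. 7, pp. 1–64, 1982.

[5] D. Nie and B. M. Hochwald, "Bandwidth analysis of multiport radio-frequency systems," Parts I and II, arXiv:1509.02152.

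[6] A. Shlivinski and Y. Hadad, "Beyond the Bode-Fano bound: Wideband impedance matching for short pulses using temporal switching of transmission-line parameters," *Phys. Rev. Lett.*, vol. 121, 204301, 2018.

[7] X. Yang, E. Wen, and D. F. Sievenpiper, "Broadband time-modulated absorber beyond the Bode-Fano limit for short pulses by energy trapping," *Phys. Rev. Appl.*, vol. 17, 044003, 2022.

[8] H. Li, A. Mekawy, and A. Alù, "Beyond Chu's limit with Floquet impedance matching," *Phys. Rev. Lett.*, vol. 123, 164102, 2019.

[9] Z. Fritts, A. Babaee, S. M. Young, and A. Grbic, "Space–time modulation of a multimode electrically small antenna for increased matching and efficiency bandwidths," *IEEE Trans. Antennas Propag.*, vol. 73, 2025.

[10] M. Olguin-Lopez, D. L. Sounas, N. Engheta, A. Alù, and M. J. Mencagli, "Aperiodic temporal modulation for distortionless broadband impedance matching beyond the Bode-Fano limit," arXiv:2608.14933, 2026.

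[11] Z. Hayran and F. Monticone, "Using time-varying systems to challenge fundamental limitations in electromagnetics," arXiv:2205.07142.

[12] D. L. Sounas, "Reactance theorem for time modulated networks," in *Proc. 16th Int. Congr. Artificial Materials for Novel Wave Phenomena*, 2022.

[13] P. Loghmannia and M. Manteghi, "Broadband parametric impedance matching for small antennas using the Bode-Fano limit," *IEEE Antennas Propag. Mag.*, vol. 64, 2022.

[14] E. S. Kuh and R. A. Rohrer, *Theory of Linear Active Networks*. Holden-Day, 1967.

[15] V. Shyianov, M. Akrout, F. Bellili, A. Mezghani, and R. W. Heath, "Achievable rate with antenna size constraint: Shannon meets Chu and Bode," arXiv:2011.05529.

[16] W. Cheng, L. Chen, and W. Wang, "Achievable-rate analysis of MISO systems with transmit-side multiport matching networks," arXiv:2607.14992, 2026.

[17] J. S. Shamma and M. A. Dahleh, "Time-varying versus time-invariant compensation for rejection of persistent bounded disturbances and robust stabilization," *IEEE Trans. Autom. Control*, vol. 36, 1991.

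[18] P. A. Iglesias, "Logarithmic integrals and system dynamics: An analogue of Bode's sensitivity integral for continuous-time, time-varying systems," *Linear Algebra Appl.*, vol. 343–344, 2002.

[19] H. Sandberg and B. Bernhardsson, "A Bode sensitivity integral for linear time-periodic systems," *IEEE Trans. Autom. Control*, vol. 50, 2005.

[20] T. E. Duncan, "On the calculation of mutual information," *SIAM J. Appl. Math.*, vol. 19, 1970.

[21] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. Amer. Math. Soc., 2005.

[22] T. Kailath, A. H. Sayed, and B. Hassibi, *Linear Estimation*. Prentice Hall, 2000.

[23] B. D. O. Anderson and S. Vongpanitlerd, *Network Analysis and Synthesis*. Prentice-Hall, 1973.

[24] R. G. Gallager, *Information Theory and Reliable Communication*. Wiley, 1968.
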